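\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathsf K}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\BMO}{\mathrm{BMO}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}
\begin{frontmatter}

\title{Necessary and sufficient conditions for Magnus' asymptotics of the recurrence coefficients of generalized Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Magnus' formulas give the term of order $1/n$ in the recurrence coefficients for a Jacobi weight on $[-1,1]$ with interior algebraic singularities and jumps. They are known to hold when the weight carries a positive analytic factor $h$. We show that for positive continuous $h$, and more generally when $\log h(\cos\theta)$ has vanishing mean oscillation, they hold in mean square if and only if
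\[
\min_{\deg P\le n}\int_{-1}^1|\log h(x)-P(x)|^2\sqrt{1-x^2}\,dx=o(1/n).
\]
If $\log h$ is also Lipschitz near $\pm1$, they hold with error $o(1/n)$ if and only if, in addition, one explicit oscillatory integral is $o(1/n)$. The error is $o(1/n)$ for every positive absolutely continuous $h$, and $\OO(1/n^2)$ if $h\in C^2$. We also find the oscillations of order $1/(n\log n)$ caused by interior logarithmic singularities. The proofs compare the weight with an analytic model on the unit circle.
\end{abstract}

\end{frontmatter}

\section{Introduction and statement of results}

\subsection{Introduction}

A.~Magnus \cite{Magnus1995} predicted that an interior point at which a weight has an algebraic singularity and a jump adds an oscillation of size $1/n$ to the recurrence coefficients, and he gave its amplitude and phase. Foulqui\'e Moreno, Mart\'{\i}nez-Finkelshtein and Sousa \cite{FMS} proved his conjecture, and allowed an extra positive analytic factor $h$. The purpose of this paper is to find out exactly how regular $h$ has to be. We consider the weights
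\begin{equation}\label{weight}
w(x)=(1-x)^\alpha(1+x)^\beta h(x)\prod_{j=1}^J|x-x_j|^{\gamma_j}\,\Xi_j(x),\qquad x\in[-1,1].
\end{equation}
Here $J\ge0$, the points $x_j=\cos\theta_j$, $0<\theta_j<\pi$, are distinct, $\alpha,\beta,\gamma_j>-1$, and $\Xi_j$ equals $1$ on $[-1,x_j)$ and $c_j^2$ on $[x_j,1]$, with $c_j>0$. The regularity of $h$ is measured through
\[
V(\theta)=\log h(\cos\theta)=v_0+2\sum_{k\ge1}v_k\cos k\theta .
\]

The monic orthogonal polynomials satisfy $P_{n+1}=(x-b_n)P_n-a_n^2P_{n-1}$. We merge the two sequences of coefficients into one,
\[
y_{2n-1}=2a_n-1,\qquad y_{2n}=b_n .
\]
Put $s_j=\gamma_j/2-i(\log c_j)/\pi$, $r_k=1-1/k$, and
\[
\phi(z)=\Im\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{it}+z}{e^{it}-z}\log\bigl(w(\cos t)|\sin t|\bigr)\,dt,\qquad |z|<1 .
\]
In this notation Magnus' formulas read $y_k=\MM_k+o(1/k)$, where
\begin{equation}\label{magnus}
\MM_k=\frac2k\sum_{j=1}^J\sin\theta_j\,\Im\left(\frac{\Gamma(1+s_j)}{\Gamma(\bar s_j)}\,e^{ik\theta_j+i\phi(r_ke^{i\theta_j})}\right);
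\end{equation}
see Remark~\ref{rem:compare}. We evaluate $\phi$ inside the disc because it need not have a radial limit at $e^{i\theta_j}$.

Let $\VMO$ be the space of functions of vanishing mean oscillation on the circle. It contains $V$ whenever $h$ is positive and continuous. Our first result is:

\begin{thm}\label{thm1}
Let $w$ be given by \eqref{weight} with $V\in\VMO$. The following statements are equivalent, as $n\to\infty$:
\begin{enumerate}
\item[(a)] $\sum_{k\ge n}(v_{k-1}-v_{k+1})^2=o(1/n)$;
\item[(b)] $\sum_{k\ge n}(y_k-\MM_k)^2=o(1/n)$;
\item[(c)] $n\sum_{k\ge n}y_k^2\to2\sum_{j=1}^J|s_j|^2(1-x_j^2)$.
\end{enumerate}
\end{thm}

The numbers $v_{k-1}-v_{k+1}$ are the coefficients of $\log h$ in the Chebyshev polynomials of the second kind, so (a) is the condition in the abstract.

For the individual coefficients we use the condition
\begin{equation}\label{H}
\sum_{k\ge n}v_k^2=o(1/n),
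\end{equation}
which implies $V\in\VMO$ and differs from (a) only at the end points. Define
\begin{gather*}
V^{[k]}(\theta)=2\sum_{l>k/10}\min\{1,10l/k-1\}\,v_l\cos l\theta,\\
L_k=\frac1\pi\int_0^\pi\sin\bigl(k\theta+\phi(e^{i\theta})\bigr)V^{[k]}(\theta)\sin\theta\,d\theta,\\
\Omega(u)=\sup_{|t|\le u}\int_{-\pi}^{\pi}|V(\theta+t)-2V(\theta)+V(\theta-t)|\,d\theta .
\end{gather*}
Thus $V-V^{[k]}$ is a de la Vall\'ee Poussin mean of $V$.

\begin{thm}\label{thm2}
If \eqref{H} holds, then
\begin{equation}\label{main}
y_k=\MM_k-L_k+o(1/k).
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] If $\Omega(u)=o(u)$, in particular if $h$ is positive and absolutely continuous, then $y_k=\MM_k+o(1/k)$.
\item[(ii)] If $\Omega(u)=\OO(u^{1+\sigma})$ with $0<\sigma<1$, then $y_k=\MM_k+\OO(k^{-1-\sigma})$. If $h\in C^2[-1,1]$ is positive, then $y_k=\MM_k+\OO(k^{-2})$.
\item[(iii)] For every $0\le\sigma<1$ there is a positive continuous $h$ with $\Omega(u)=\OO(u^{1+\sigma})$ for which $y_k-\MM_k$ is not $o(k^{-1-\sigma})$.
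\end{enumerate}
\end{thm}

Together the two theorems characterize the factors for which the conjecture is true in its original, pointwise form.

\begin{corollary}\label{cor:iff}
Let $V\in\VMO$, and let $\log h$ be Lipschitz near $\pm1$. Then $y_k=\MM_k+o(1/k)$ if and only if \eqref{H} holds and $L_k=o(1/k)$.
\end{corollary}

The estimates are also fine enough to detect logarithmic singularities.

\begin{corollary}\label{cor:log}
Let $h$ be positive and $C^2$ on $[-1,1]\setminus\{x_1,\dots,x_J\}$. Suppose that near each $x_j$,
\[
h(x)=h_j(x)\bigl(g_j(x)-\log|x-x_j|\bigr)^{\delta_j},\qquad g_j,h_j\in C^2,\quad h_j>0,\quad\delta_j\in\R .
\]
Then $y_k=\MM_k^*+\OO(1/(k\log^2k))$, where $\MM_k^*$ is \eqref{magnus} with $s_j$ replaced by $s_j-\delta_j/(2\log k)$ in the Gamma functions. In particular, if all $s_j=0$,
\[
y_k=-\frac1{k\log k}\sum_{j=1}^J\delta_j\sin\theta_j\,\sin\bigl(k\theta_j+\phi(r_ke^{i\theta_j})\bigr)+\OO\Bigl(\frac1{k\log^2k}\Bigr).
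\]
\end{corollary}

\begin{remark}\label{rem:compare}
Let $J=1$, and let $h\in C^2$ be positive. The factorization \eqref{D} below gives
\begin{multline*}
\phi(r_ke^{i\theta_1})=(\alpha+\beta+\gamma_1+1)\theta_1-\Bigl(\alpha+\frac{\gamma_1+1}2\Bigr)\pi+\frac{2\log c_1}\pi\log(2k\sin\theta_1)\\
+\frac{\sin\theta_1}\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{\log h(t)}{\sqrt{1-t^2}}\frac{dt}{t-x_1}+\OO(1/k).
\end{multline*}
Inserting this into \eqref{magnus}, we recover the formulas for $a_n$ and $b_n$ in \cite[Remark~1]{FMS}, with the same error $\OO(1/n^2)$ but without analyticity.
\end{remark}

\begin{remark}
Condition \eqref{H} holds if $V$ is H\"older of order greater than $1/2$, or continuous and of bounded variation. Condition (a) fails for $V=\sum_i2^{-i/2}\cos2^i\theta$, which is H\"older of order $1/2$.

In Theorem~\ref{thm1}, $\VMO$ cannot be replaced by $\BMO$. Indeed, for $0<|\gamma_1|<1$ the factor $h=|x-x_1|^{-2\gamma_1}$ only changes the sign of $\gamma_1$, so (c) holds and (a) does not.

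We do not obtain a pointwise criterion when (a) holds and \eqref{H} fails. Nor do we treat the higher terms of the expansion that exists for analytic $h$ \cite{FMS}.
\end{remark}

For analytic $h$, the case $J=0$ was studied in \cite{KMVV}, and several singularities without jumps in \cite{Van}. The general analytic case follows from a theorem of Deift, Its and Krasovsky \cite{DIK}, who also remark that it extends to sufficiently smooth factors. A result of Nevai, quoted in \cite{Van}, covers even weights $h(x)|x|^\gamma$ with $h\in C^1$. Non-analytic weights without interior zeros, poles or jumps have been treated by the $\bar\partial$ method; see \cite{MM,Trogdon}. Magnus \cite{Magnus2018} made further conjectures on logarithmic singularities. Special cases with the singularity at an end point were proved in \cite{CD,DP}. Corollary~\ref{cor:log} establishes, for the stated class of weights, the oscillations that he predicted for interior points. The factor $\sqrt{1-x^2}$ behind (a) is familiar from the Killip--Simon theorem \cite{KS}.

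We take the analytic case from \cite{DIK} and solve no further Riemann--Hilbert problem. For Theorem~\ref{thm1} we show that a factor with logarithm in $\VMO$ hardly moves the weighted spaces of polynomials. This is in the spirit of Lubinsky's comparison of reproducing kernels \cite{Lub}. For Theorem~\ref{thm2} we add the Fourier modes of $V$ to the weight one at a time, starting with the lowest. Each step is a flow of the hierarchy that begins with the Schur flow \cite{Gol}. Interpolation of weights was recently used for one particular singular weight in \cite{Xu}. We also use two older ideas: the passage from $L^2$ estimates to pointwise bounds \cite{Ger}, and the link between recurrence coefficients and the Fourier coefficients of $e^{i\phi}$ (see \cite{BIK}).

Section~\ref{sec:circle} contains the analysis on the unit circle. Theorem~\ref{thm1} is proved in Section~\ref{sec:pf1}, and the remaining statements in Section~\ref{sec:pf2}.

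\section{The analysis on the unit circle}\label{sec:circle}

\subsection{The Szeg\H{o} transformation and first identities}

Integrals without a differential are taken with respect to normalized Lebesgue measure on the unit circle $\T$, where $z=e^{i\theta}$. We write $\|\cdot\|$, $\|\cdot\|_u$ and $\|\cdot\|_*$ for the $L^2$, $L^u$ and $\BMO$ norms, and put $\chi(z)=1-z^2$. The standard facts on $\BMO$ and $\VMO$ that we use are in \cite[Chapter~VI]{Garnett}, and those on orthogonal polynomials are in \cite{Simon}.

Let $Z=\{\pm1,e^{\pm i\theta_1},\dots,e^{\pm i\theta_J}\}$. To $\zeta=1,-1,e^{i\theta_j},e^{-i\theta_j}$ we attach the exponents $s(\zeta)=\alpha+\frac12,\ \beta+\frac12,\ s_j,\ \bar s_j$, respectively. Then $w(\cos\theta)|\sin\theta|$ is a constant multiple of $f=|D|^2$, where
\begin{equation}\label{D}
D=D_0e^{V_+},\qquad D_0(z)=\prod_{\zeta\in Z}(1-\bar\zeta z)^{s(\zeta)},\qquad V_+(z)=\sum_{k\ge1}v_kz^k .
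\end{equation}
Constant factors play no role, so we take $v_0=0$. The function $D$ is outer, $D(0)=1$, and $\phi=2\Im\log D$. We put $\widetilde V=2\Im V_+$ and, on $\T$, $S=e^{i\phi}=D/\bar D$.

We call $|D_0|^2$ the \emph{model weight}, and mark the objects that belong to it with the index $0$. We allow a cosine polynomial to be moved from $V$ to the model weight. This multiplies $D_0$ by the exponential of a polynomial, and will be done only in Section~\ref{sec:pf1}.

Let $\Phi_n$ be the monic orthogonal polynomials for $f$, and $\Phi_n^*=z^n\overline{\Phi_n}$ on $\T$. The numbers $q_n=\Phi_n(0)$ lie in $(-1,1)$ for $n\ge1$. The Geronimus relations \cite[Theorem~13.1.7]{Simon} are
\begin{align*}
4a_n^2&=(1+q_{2n-2})(1-q_{2n-1}^2)(1-q_{2n}),\\
2b_n&=(1-q_{2n})q_{2n-1}-(1+q_{2n})q_{2n+1}.
\end{align*}
Hence
\begin{equation}\label{ger}
2y_k=q_{k-1}-q_{k+1}+\OO(q_{k-1}^2+q_k^2+q_{k+1}^2).
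\end{equation}

Define
\[
G_n=\Phi_n^*D,\qquad\lambda_n=\|G_n\|^2,\qquad\psi_l=z\Phi_{l-1}D=z^lS\,\overline{G_{l-1}} .
\]
The $\psi_l$, $l\ge1$, form an orthogonal basis of $zH^2$, and $\|\psi_l\|^2=\lambda_{l-1}$. By Szeg\H{o}'s theorem, $G_n\to G_\infty=1$ in $L^2$. The Szeg\H{o} recurrence gives
\begin{gather}
\psi_{l+1}=z\psi_l+q_lzG_{l-1},\qquad G_n-1=-\sum_{l>n}q_l\psi_l,\label{rec}\\
\lambda_n-1=\|G_n-1\|^2=\sum_{l>n}\lambda_{l-1}q_l^2 .\label{lam}
\end{gather}
Let $\HH_n=\{PD:\deg P\le n,\ P(0)=0\}$, which is the span of $\psi_1,\dots,\psi_n$. Let $\Pi_n$ be the orthogonal projection of $zH^2$ onto $\HH_n$, and $\Pi_n^\perp=I-\Pi_n$. If $\deg Q\le n$ and $Q(0)=1$, then $QD-G_n\in\HH_n$. So $E=QD-1$ satisfies $\Pi_n^\perp E=G_n-1$, and therefore
\begin{equation}\label{extremal}
\|G_n-1\|\le\|E\|,\qquad\langle E,\psi_l\rangle=-\lambda_{l-1}q_l\quad(l>n).
\end{equation}

By \eqref{rec}, $\langle\psi_l,G_i\rangle=-\lambda_{l-1}q_l\mathbf 1_{i<l}$. Expanding the product in the last integral below, we obtain for $l\ge1$ and $0\le i,j\le\infty$
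\begin{multline}\label{master}
\int z^lS\,\overline{G_iG_j}=\lambda_{l-1}q_l\,(1-\mathbf 1_{i<l}-\mathbf 1_{j<l})\\
+\int z^lS\,\overline{(G_i-G_{l-1})(G_j-G_{l-1})}.
\end{multline}

The counterpart of \eqref{magnus} on the circle is
\[
M_k=\sum_{\zeta\in Z}B_{\zeta,k}\,\zeta^k,\qquad B_{\zeta,k}=\frac1k\,\frac{\Gamma(1+s(\zeta))}{\Gamma(\overline{s(\zeta)})}\,e^{i\phi(r_k\zeta)} .
\]
Every $F\in H^2\cap\BMO$ satisfies
\begin{equation}\label{bloch}
|F'(z)|\le C\|F\|_*/(1-|z|).
\end{equation}
Applying this to $\log D$, we get
\begin{gather}
|B_{\zeta,k}|=|s(\zeta)|/k,\qquad|B_{\zeta,k+1}-B_{\zeta,k}|\le C/k^2,\label{symbol}\\
M_{k-1}-M_{k+1}=2\MM_k+\OO(k^{-2}).\label{MM}
\end{gather}

\subsection{Trial polynomials}

We begin with two inequalities for $\BMO$.

\begin{lemma}\label{lem:bmo}
Let $g\in\BMO$, $\int g=0$, and let $\nu=1$ or $\nu=|\chi|^2$. There are absolute constants $c,C>0$ such that for $l=2,4$ and $0\le u\|g\|_*\le c$,
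\[
\int|g|^le^{u|g|}\nu\le C\|g\|_*^{l-2}\int|g|^2\nu .
\]
Moreover, $\|g\|^3\le C\|g\|_*^2\,\|\chi g\|$.
\end{lemma}

\begin{proof}
By homogeneity let $\|g\|_*=1$, so that $\|g\|\le C$. The weight $\nu$ is doubling, and on each arc its maximum is comparable to its mean. Make a Calder\'on--Zygmund decomposition of $|g|^2$ with respect to $\nu$, at a large absolute height. It gives arcs $I$ with $\sum\int_I\nu\le\int|g|^2\nu$, outside which $|g|\le C$, and on which the $\nu$-mean of $|g|^2$ is at most $C$. The ordinary mean of $g$ on each $I$ is then bounded as well. The John--Nirenberg inequality on these arcs gives $\int|g|^l\nu\le C^ll!\int|g|^2\nu$ for all integers $l\ge2$. Expanding the exponential proves the first claim.

For $0<\delta\le1/2$, compare the means of $g$ on the arcs $|\theta|<\delta$ and $\delta<\theta<2\delta$, and likewise at $\theta=\pi$. This gives $\|g\|^2\le C(\delta+\delta^{-2}\|\chi g\|^2)$. Take $\delta$ to be a small multiple of $\|\chi g\|^{2/3}$. \qed
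\end{proof}

Fix a Schwartz function $\kappa$ with integral $1$ whose Fourier transform is supported in $[-\frac14,\frac14]$. Then
\[
\KK_nH(z)=\int_\R\kappa(y)H(ze^{-iy/n})\,dy
\]
is a trigonometric polynomial of degree at most $n/4$. From now on $n\ge2$, $r=r_n$ and $F_r(z)=F(rz)$. For $F\in H^2\cap\BMO$ with $F(0)=0$ put
\[
Q_n[F]=\KK_ne^{-F_r},\qquad E_n[F]=Q_n[F]\,e^F-1 .
\]
Here $Q_n[F]$ is an algebraic polynomial of degree at most $n/4$, equal to $1$ at the origin. We have
\begin{equation}\label{Edg}
E_n[F]=(1+d)e^g-1,\qquad g=F-F_r,\qquad d=\int_\R\kappa(y)(e^{d_y}-1)\,dy,
\end{equation}
where $d_y(z)=F_r(z)-F_r(ze^{-iy/n})$. By \eqref{bloch}, $|d_y|\le C\|F\|_*\log(2+|y|)$. So with the rapidly decreasing function $\kappa_*(y)=|\kappa(y)|(2+|y|)^{C\|F\|_*}$,
\begin{equation}\label{dbound}
|d|\le\int_\R\kappa_*|d_y|\,dy,\qquad\Bigl|d-\int_\R\kappa\,d_y\,dy\Bigr|\le\int_\R\kappa_*|d_y|^2\,dy .
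\end{equation}
In particular, $d$ is bounded uniformly in $n$.

Fix $\mu\in(0,\frac12)$ with $\Re s(\zeta)>-\mu$ on $Z$, and fix $2<p<p_0<\min\{4,1/\mu\}$. On $\T$ let $\rho(z)$ be the distance from $z$ to $Z$, and
\[
\Upsilon_n=\min\{(n\rho)^{-\mu},(n\rho)^{-1}\}.
\]
Then $\|\Upsilon_n\|_u\le Cn^{-1/u}$ for $2\le u\le p_0$.

For $F=\log D_0$ we have $|F'(tz)|\le C/(1-t+\rho)$, $0\le t<1$. Hence $|d_y|\le C(1+|y|)^2/(1+n\rho)$ and $|g|\le C/(n\rho)$. Also $|e^g|\le C(n\rho)^{-\mu}$ where $n\rho\le1$. Therefore
\begin{equation}\label{E0}
|E_n[\log D_0]|+|D_0/(D_0)_r-1|\le C\Upsilon_n .
\end{equation}

Finally, if $\deg P\le3n$, there is $H\in H^2$ with
\begin{equation}\label{nik}
\|H\|=\|PD\|,\qquad|P(z)D(rz)|\le C|H(rz)|\quad(z\in\T).
\end{equation}
To see this, let $H=P^\circ D$, where $P^\circ$ is obtained from $P$ by reflecting its zeros out of the disc, and use that $|rz-a|\ge r|z-a|$ for $|a|\ge1$.

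The next lemma involves the quantity
\[
\varepsilon(t)=\Bigl(t\sum_{l\ge t}v_l^2\Bigr)^{1/2},\qquad t\ge1,
\]
and the hypothesis
\begin{equation}\label{K}
\varepsilon(t)\le K\ \text{ for all }t,\qquad\varepsilon(t)\le\varepsilon_0\ \text{ for }t\ge K .
\end{equation}
Here $\varepsilon_0\in(0,\frac1{10})$ is a small number that depends only on $p$ and $p_0$. Condition \eqref{H} says that $\varepsilon(t)\to0$, so it implies \eqref{K} for some $K$.

\begin{lemma}\label{lem:apriori}
Assume \eqref{K}. Then $\lambda_0\le C$ and $\|G_n-1\|^2\le C/n$. For large $n$,
\[
|G_n|\le C|D/D_r|,\qquad\|G_n-1\|_p^p\le C/n .
\]
If $V$ is a trigonometric polynomial of degree at most $n/2$, then $|q_n|\le C/n$. The bounds depend on $V$ only through $K$, and are locally uniform in the exponents $s(\zeta)$.
\end{lemma}

\begin{proof}
On an arc $I$, split the series of $V_+$ at frequency $1/|I|$. Estimate the derivative of the first part in $L^\infty$ and the second part in $L^2$. This gives $\|V_+\|_*\le C\sup\varepsilon$, with an absolute constant. Applying the same bound to the frequencies $l\ge K$, we see that for large $n$ the $\BMO$ norm of $g=V_+-(V_+)_r$ is at most an absolute multiple of $\varepsilon_0$. Also $\|g\|^2\le C/n$.

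For small $\varepsilon_0$, Lemma~\ref{lem:bmo} gives $\|e^g-1\|_u\le Cn^{-1/u}$ for $2\le u\le(1/p-1/p_0)^{-1}$. By \eqref{E0} and H\"older's inequality,
\begin{equation}\label{DDr}
\|D/D_r-1\|_u\le Cn^{-1/u},\qquad u=2,\,p .
\end{equation}
One fixed large $n$ shows that $\|D\|_p\le C$. This bounds $\lambda_0$ and takes care of small $n$.

The Taylor coefficients $F_l$ of $F=\log D$ satisfy $\sum_{l\ge t}|F_l|^2\le C/t$. So for this $F$ we have $\|d_y\|\le C(1+|y|)n^{-1/2}$. By \eqref{dbound} and \eqref{DDr}, $Q=Q_n[F]$ satisfies $|QD_r|\le C$ and $\|QD-1\|^2\le C/n$. Now \eqref{extremal} gives $\|G_n-1\|^2\le C/n$.

Apply \eqref{nik} to $P=\Phi_n^*-Q$. Since $|H(rz)|\le\sqrt n\,\|H\|\le C$, we get $|\Phi_n^*D_r|\le C$, which is the pointwise bound. It implies
\[
|G_n-1|^p\le C|G_n-1|^2+C|D/D_r-1|^p,
\]
and the $L^p$ bound follows.

For the last claim, \eqref{master} with $i=j=\infty$ gives $|q_n|\le|\int z^nS|+C/n$. Define $\KK_n'$ like $\KK_n$, with a Schwartz kernel $\kappa_1$ whose Fourier transform is supported in $(-2,-\frac12)$ and equals $1$ at $-1$. Then $|\int z^nS|\le\|\KK_n'S\|_1$. As $\kappa_1$ has integral zero, Taylor's formula gives
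\[
|\bar S\,\KK_n'S-i\KK_n'\phi|(z)\le\int_\R|\kappa_1(y)|\,|\phi(ze^{-iy/n})-\phi(z)|^2\,dy .
\]
By the bound on the $F_l$, the right side has $L^1$ norm at most $C/n$. If $\deg V\le n/2$, then $\KK_n'\phi=\KK_n'\phi_0$. For large $n$ this is a linear combination of rotations of $\sum_l\hat\kappa_1(l/n)z^l/l$, whose $L^1$ norm is $\OO(1/n)$ by Poisson summation. \qed
\end{proof}

\subsection{The model weight}

The following is \cite[Theorem~1.8 and Remark~1.9]{DIK} in our notation. The parameters $\alpha_j$ and $\beta_j$ of that paper are $\Re s(\zeta)$ and $i\Im s(\zeta)$. Its factor $n^{-2\beta_j}\nu_jb_+(z_j)/b_-(z_j)$ equals $e^{i\phi_0(r_n\zeta)}+\OO(1/n)$.

\begin{proposition}[Deift, Its, Krasovsky]\label{prop:DIK}
For the model weight, $q_n^0=M_n^0+\OO(n^{-2})$, uniformly for $s(\zeta)$ in compact subsets of $\Re s>-\frac12$.
\end{proposition}

By \eqref{ger} and \eqref{MM}, it follows that
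\begin{equation}\label{y0}
y_k^0=\MM_k^0+\OO(k^{-2}).
\end{equation}

\begin{lemma}\label{lem:G0}
For large $n$, $|G_n^0-1|\le C\Upsilon_n$ on $\T$.
\end{lemma}

\begin{proof}
We omit the index $0$. By Lemma~\ref{lem:apriori} and \eqref{E0}, $|\psi_{l+1}|=|G_l|\le C(1+\Upsilon_n)$ for $l\ge n$. This settles the case $n\rho\le1$. Let $n\rho\ge1$. By \eqref{rec},
\begin{multline*}
(1-\zeta z)\sum_{l>n}B_{\zeta,l}\zeta^l\psi_l=B_{\zeta,n+1}\zeta^{n+1}\psi_{n+1}\\
+\sum_{l>n}\zeta^{l+1}\bigl((B_{\zeta,l+1}-B_{\zeta,l})\psi_{l+1}+B_{\zeta,l}\,q_lzG_{l-1}\bigr),
\end{multline*}
which is $\OO(1/n)$ by \eqref{symbol}. Since $|1-\zeta z|\ge\rho$, Proposition~\ref{prop:DIK} and \eqref{rec} give $|G_n-1|\le C/(n\rho)$. \qed
\end{proof}

\subsection{Comparison with the model}

In this subsection $V\in\VMO$ is fixed and $n\to\infty$. Put
\[
\omega_n=\frac1n+\Bigl(\sum_{k\ge1}\min\{1,k/n\}^2(v_{k-1}-v_{k+1})^2\Bigr)^{1/2},\qquad\varpi_n=\omega_n+n^{-1/2}.
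\]
Both tend to zero. Let
\[
E_0=E_n[\log D_0],\qquad E_1=E_n[V_+],\qquad E=E_0+E_1+E_0E_1 .
\]
Then $E=QD-1$ with $\deg Q\le n/2$ and $Q(0)=1$. We write $\|H\|_{u,n}^u$ for the supremum of the means of $|H|^u$ over arcs of length $1/n$.

\begin{lemma}\label{lem:E1}
For every $u<\infty$, $\|E_n[\pm V_+]\|_{u,n}\to0$. Moreover,
\begin{gather*}
\|\Upsilon_nE_1\|=o(n^{-1/2}),\qquad\|\chi E_1\|\le C\omega_n,\\
\|\chi(E_1-V_++\KK_n(V_+)_r)\|+\|\chi E_1^2\|+\|E_1\|^3=o(\omega_n).
\end{gather*}
\end{lemma}

\begin{proof}
Use \eqref{Edg} with $F=\pm V_+\in\VMO$. Then $\|g\|_*\to0$, $\|g\|_{1,n}\to0$ and $\|d_y\|_\infty\le o(1)|y|$. So $\|d\|_\infty\to0$, and the first claim follows from the John--Nirenberg inequality. H\"older's inequality on consecutive arcs of length about $1/n$ gives $\|\Upsilon_nE_1\|\le Cn^{-1/2}\|E_1\|_{u,n}$ for large $u$, which proves the second.

If $|m_k|\le\min\{1,k/n\}$ and $|m_{k+1}-m_k|\le1/n$, Parseval's identity gives $\|\chi\sum m_kv_kz^k\|\le C\omega_n$. Hence
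\begin{equation}\label{mult}
\begin{gathered}
\|\chi g\|\le C\omega_n,\\
\|\chi d_y\|+\|\chi(z)(V_+(ze^{-iy/n})-V_+(z))\|\le C(1+|y|)\omega_n .
\end{gathered}
\end{equation}
For $F=V_+$ we have $g+\int_\R\kappa\,d_y\,dy=V_+-\KK_n(V_+)_r$. By \eqref{Edg} and \eqref{dbound},
\begin{gather*}
|E_1|\le C|g|e^{|g|}+\int_\R\kappa_*|d_y|\,dy,\\
|E_1-V_++\KK_n(V_+)_r|\le(|g|+|d|)\,|g|e^{|g|}+\int_\R\kappa_*|d_y|^2\,dy .
\end{gather*}
The remaining claims follow from \eqref{mult} and Lemma~\ref{lem:bmo}, applied to $g$ and to $d_y$. Each of the three terms in the last claim gains a factor $\|g\|_*$, $\|d\|_\infty$ or $\|d_y\|_\infty$. \qed
\end{proof}

Together with \eqref{E0}, the lemma shows that
\begin{equation}\label{Esize}
\|E_0E_1\|=o(n^{-1/2}),\qquad\|\chi E\|\le C\varpi_n,\qquad\|E\|^3=o(\varpi_n).
\end{equation}
The norm $\|E\|$ itself may be much larger than $\varpi_n$. For this reason the errors in the next lemma have to be cubic.

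\begin{lemma}\label{lem:cubic}
We have
\begin{equation}\label{ycoef}
\sum_{k\ge n}|2y_k-\langle\psi_{k+1},\chi E\rangle|^2=o(\varpi_n^2).
\end{equation}
For $k\ge n$ there are polynomials $\ell_k$ of degree at most $2$, with coefficients $\OO(\|E\|^2)$, such that
\begin{equation}\label{chiG}
\|\chi(G_k-1)-\Pi_k^\perp(\chi E)-\ell_k\|\le C\bigl(|q_{k-1}|+|q_k|+\|E\|^3\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $l\ge n-1$, with $n$ large. By \eqref{lam} and \eqref{extremal}, both $\lambda_{l-1}-1=\|G_{l-1}-1\|^2$ and $\sum_{i\ge l}q_i^2$ are at most $\|E\|^2$. From \eqref{rec},
\begin{equation}\label{two}
\psi_{l+2}=z^2\psi_l+q_lz^2G_{l-1}+q_{l+1}zG_l .
\end{equation}
Since $E(0)=0$, this gives
\[
\langle z^2E,\psi_{l+2}\rangle=\langle E,\psi_l\rangle+q_l\langle E,G_{l-1}-1\rangle+q_{l+1}\langle zE,G_l-1\rangle .
\]
With \eqref{extremal} we obtain
\begin{equation}\label{diffq}
\lambda_{l+1}^{-1}\langle\chi E,\psi_{l+2}\rangle=q_l-q_{l+2}+\OO\bigl(\|E\|^2(|q_l|+|q_{l+1}|)\bigr).
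\end{equation}
The error has $\ell^2$ norm $\OO(\|E\|^3)$. By Bessel's inequality and \eqref{Esize}, the sequence $q_l-q_{l+2}$ has $\ell^2$ norm $\OO(\varpi_n)$. Telescoping $q_l^2-q_{l+2}^2$ now gives $q_l^2\le C\|E\|\varpi_n$. Hence
\[
\sum_{l\ge n-1}q_l^4\le C\|E\|^3\varpi_n=o(\varpi_n^2).
\]
Since $\lambda_l\to1$ and $y_k$ is real, \eqref{ycoef} follows from \eqref{ger} and \eqref{diffq}.

By \eqref{rec} and \eqref{two},
\begin{multline*}
\chi(G_k-1)=\sum_{l\ge k-1}(q_l-q_{l+2})\psi_{l+2}-q_{k-1}\psi_{k+1}-q_k\psi_{k+2}\\
-\sum_{l>k}\bigl(q_l^2z^2G_{l-1}+q_lq_{l+1}zG_l\bigr).
\end{multline*}
By \eqref{diffq}, the first sum is $\Pi_k^\perp(\chi E)$ up to $\OO(\|E\|^3)$ in $L^2$. Replacing each $G$ by $1$ in the last sum costs $\OO(\|E\|^3)$ and produces $\ell_k$. \qed
\end{proof}

The lemma applies to the model weight as the case $V=0$, $E=E_0$. We can now compare the projections for the two weights.

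\begin{proposition}\label{prop:proj}
Uniformly for $n\le k\le2n$, with errors in $L^2$,
\[
\Pi_k^\perp(\chi E_0)=(\Pi_k^0)^\perp(\chi E_0)+o(n^{-1/2})=\chi(G_k^0-1)+o(n^{-1/2}).
\]
\end{proposition}

\begin{proof}
The second equality is \eqref{chiG} for the model weight. For the first, fix $0<\delta<1/4$ and let $m=\lceil\delta n\rceil$.

Let $X=PD\in\HH_k$ and $Y=E_m[-V_+]$. Then $X(1+Y)\in\HH^0_{k+m}$. Divide $\T$ into arcs $I$ of length about $1/n$. By \eqref{nik} and the nontangential maximal theorem,
\[
\sum_I|I|\sup_I|PD_r|^2\le C\|X\|^2 .
\]
Hence $\|XY\|\le C\|X\|\,\|YD/D_r\|_{2,n}$. By \eqref{E0} and the John--Nirenberg inequality, $\|D/D_r\|_{p,n}\le C$. By Lemma~\ref{lem:E1}, $\|Y\|_{u,n}\to0$ for every $u$. So $\|XY\|=o(\|X\|)$, uniformly in $X$ and $k$.

The same argument, with $D_0$ and $E_m[V_+]$, takes $\HH^0_{k-m}$ into $\HH_k$. In operator norm, therefore,
\[
\|\Pi_k(\Pi^0_{k+m})^\perp\|=\|(\Pi^0_{k+m})^\perp\Pi_k\|\to0,\qquad\|\Pi_k^\perp\Pi^0_{k-m}\|\to0 .
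\]
Write $\chi E_0=X_1+X_2+X_3$, where $X_1=\Pi^0_{k-m}(\chi E_0)$ and $X_3=(\Pi^0_{k+m})^\perp(\chi E_0)$. Both $\Pi_k^\perp(\chi E_0)$ and $(\Pi_k^0)^\perp(\chi E_0)$ lie within $\|X_2\|+o(n^{-1/2})$ of $X_3$. By \eqref{diffq} for the model weight, the $2m$ coefficients of $X_2$ in the basis $\psi_l^0$ are $\OO(1/n)$. Thus $\|X_2\|^2\le C\delta/n$, and $\delta$ is arbitrary. \qed
\end{proof}

\subsection{Deformation of the weight}

The pointwise results rest on the following estimate.

\begin{proposition}\label{prop:flow}
Assume \eqref{K}. Put $\Lambda_t=\exp\bigl(3\sum_{t\le l\le k}|v_l|\bigr)$, $\varkappa=1-2/p$ and
\[
\eta_k=\frac1k\Bigl(\Lambda_1+\sum_{t\le k}t|v_t|\Lambda_t\Bigr)+\sum_{i\ge0}2^{-i\varkappa}\varepsilon(2^ik/10).
\]
Then $|y_k-\MM_k+L_k|\le C\eta_k/k$ for large $k$, with the same uniformity as in Lemma~\ref{lem:apriori}.
\end{proposition}

Since $\sum_{t\le l<2t}|v_l|\le\varepsilon(t)$ and $e^{3\varepsilon_0}<\sqrt2$, we have $\Lambda_t\le C(k/t)^{1/2}$. Hence
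\begin{equation}\label{eta}
\frac1k\le\eta_k\le\frac C{\sqrt k}+C\sum_{2^i\le k}\Bigl(\frac{2^i}k\Bigr)^{1/2}\varepsilon(2^i)+\sum_{i\ge0}2^{-i\varkappa}\varepsilon(2^ik/10)\le C.
\end{equation}

\begin{proof}
We pass from $|D_0|^2$ to $f$ through weights $|D_0|^2e^U$, where the Fourier coefficients of $U$ are dominated by those of $V$. Lemma~\ref{lem:apriori} and \eqref{symbol} hold uniformly for all these weights.

Each step multiplies the current weight by $e^{\xi W}$, $0\le\xi\le1$, with $W$ real, even and of mean zero. The weights at the two ends lie in $L^{p/2}$ and $W\in\BMO$, so the moments are differentiable in $\xi$. We denote the derivative by a dot. Differentiate the orthogonality of $\Phi_l$ to polynomials of lower degree, and use that $\Phi^*_{l-1}/\lambda_{l-1}$ reproduces their value at $0$. This gives
\begin{equation}\label{var}
\dot q_l=-\lambda_{l-1}^{-1}\int z^lS\,\overline{G_lG_{l-1}}\,W .
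\end{equation}

\emph{Low frequencies.} Write $V-V^{[k]}=\sum_{t\le k/5}u_t(z^t+z^{-t})$, where $|u_t|\le|v_t|$. At step $t=1,2,\dots$ we take $W=u_t(z^t+z^{-t})$. During this step $\deg U\le t$, so $|q_l|\le C/l$ for $l\ge2t$.

Let $l\ge4t$, and apply \eqref{master} to the two terms of \eqref{var}, in which the powers of $z$ are $l\pm t$. The remainders, and the differences $\lambda_{l\pm t-1}-\lambda_{l-1}$, are bounded by $C\sum_{|i-l|\le t}q_i^2\le Ct/l^2$. Hence
\[
\dot q_l=u_t(q_{l+t}-q_{l-t})+\OO(|u_t|\,t/l^2).
\]
On the other hand, $\dot B_{\zeta,l}=u_tr_l^t(\zeta^t-\zeta^{-t})B_{\zeta,l}$. By \eqref{symbol}, $M_l$ satisfies the same relation as $q_l$, and hence so does $\Delta_l=q_l-M_l$. Put
\[
R_t(\xi)=\sup_{l\ge4t}\,l\min\{l,k\}\,|\Delta_l| .
\]
This is bounded in $\xi$, because $|\Delta_l|\le C/l$ for $l\ge2t$. For $l\ge4t$ we have
\[
l\min\{l,k\}\,|\dot\Delta_l|\le|v_t|\bigl(3R_t(\xi)+Ct\bigr).
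\]
Indeed, the term $\Delta_{l+t}$ contributes at most $R_t$. The term $\Delta_{l-t}$ contributes at most $\frac{25}{16}R_t$ if $l\ge5t$, and at most $Ct$ if $l<5t$. By Gronwall's inequality,
\[
R_{t+1}(0)\le R_t(1)\le e^{3|v_t|}\bigl(R_t(0)+Ct|v_t|\bigr).
\]
Proposition~\ref{prop:DIK} gives $R_1(0)\le C$. After the last step we therefore have $|\Delta_l|\le C\eta_k/k$ for $|l-k|\le1$.

\emph{High frequencies.} Now take $W=V^{[k]}$, and let $|l-k|\le1$. Nikolskii's inequality on dyadic blocks gives
\[
\|W\|\le C\eta_kk^{-1/2},\qquad\|W\|_{1/\varkappa}\le C\eta_kk^{-\varkappa}.
\]
During this step $\phi(r_l\zeta)$ changes by at most $C\sqrt k\,\|W\|$, so $M_l$ changes by $\OO(\eta_k/k)$.

In \eqref{var} we replace $\lambda_{l-1}$, $G_l$ and $G_{l-1}$ by $1$. We also replace $S$ by its final value, from which it differs by at most the modulus of the conjugate function of $W$. By Lemma~\ref{lem:apriori}, the error is at most
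\[
C\bigl(k^{-1/2}\|W\|+k^{-2/p}\|W\|_{1/\varkappa}+\|W\|^2\bigr)\le C\eta_k/k .
\]
Thus, for the weight $f$ itself,
\[
q_l=M_l-\int z^lS\,V^{[k]}+\OO(\eta_k/k),\qquad|l-k|\le1 .
\]
In particular $q_l^2\le C\eta_k/k$. Since $\phi$ is odd in $\theta$ and $V^{[k]}$ is even,
\begin{equation}\label{Lk}
L_k=-i\int z^kS\,V^{[k]}\sin\theta .
\end{equation}
The claim now follows from \eqref{ger} and \eqref{MM}. \qed
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:pf1}

Let $A=2\sum_j|s_j|^2\sin^2\theta_j$. Square \eqref{magnus} and sum the oscillating terms by parts, using \eqref{symbol}. This gives
\begin{equation}\label{energyM}
\sum_{k\ge n}\MM_k^2=A/n+\OO(n^{-2}),
\end{equation}
and the same for $\MM_k^0$. Hence (b) implies (c).

\medskip
\emph{(c) implies (a).} By \eqref{ycoef} and \eqref{Esize},
\[
4\sum_{k\ge n}y_k^2=\|\Pi_n^\perp(\chi E_0)+\Pi_n^\perp(\chi E_1)\|^2+o(\varpi_n^2).
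\]
The same identity for the model weight, with \eqref{y0}, \eqref{energyM} and Proposition~\ref{prop:proj}, gives $\|\Pi_n^\perp(\chi E_0)\|^2=4A/n+o(1/n)$.

By Proposition~\ref{prop:proj} and Lemma~\ref{lem:G0}, the mixed term satisfies
\[
|\langle\Pi_n^\perp(\chi E_0),\chi E_1\rangle|\le C\int\Upsilon_n|\chi E_1|+o(\varpi_n^2).
\]
Splitting at $n\rho=R\ge1$, we bound the integral by
\[
C(R/n)^{1/2}\|\Upsilon_nE_1\|+C(Rn)^{-1/2}\|\chi E_1\|.
\]
As $R$ is arbitrary, Lemma~\ref{lem:E1} shows that the integral is $o(\varpi_n^2)$. Therefore
\[
4\sum_{k\ge n}y_k^2=\frac{4A}n+\|\Pi_n^\perp(\chi E_1)\|^2+o(\varpi_n^2),
\]
and (c) yields $\|\Pi_n^\perp(\chi E_1)\|=o(\varpi_n)$.

To pass to Fourier coefficients, let $T=\bar S\,\KK_nS$, which is uniformly bounded. We have $|S_0(ze^{-iy/n})-S_0(z)|\le C(1+|y|)\Upsilon_n(z)$. Hence $|T-1|\le C\Upsilon_n+\Theta$, where
\[
\Theta(z)=\int_\R|\kappa(y)|\,|\widetilde V(ze^{-iy/n})-\widetilde V(z)|\,dy .
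\]
The $\BMO$ norm of the difference under the integral is bounded, and tends to $0$ for each $y$. So \eqref{mult}, Lemma~\ref{lem:bmo} and Minkowski's inequality give $\|\chi\Theta^2\|=o(\omega_n)$. By Lemma~\ref{lem:E1},
\[
\|(T-1)\chi E_1\|\le C\|\Upsilon_nE_1\|+\|\chi\Theta^2\|^{1/2}\|\chi E_1^2\|^{1/2}=o(\varpi_n).
\]
Consequently $\chi E_1=T\,\Pi_n(\chi E_1)+o(\varpi_n)$ in $L^2$.

Now $\Pi_n(\chi E_1)=PD$ with $\deg P\le n$, and $TPD=P\bar D\,\KK_nS$ has no Fourier coefficients of index greater than $2n$. By Lemma~\ref{lem:E1}, those of $\chi E_1$ agree with those of $\chi V_+$ up to $o(\omega_n)$ in $\ell^2$. Writing $\tau_n^2=\sum_{k\ge n}(v_{k-1}-v_{k+1})^2$, we have proved that
\[
\tau_{2n}=o(\varpi_n).
\]

Let $N_n=1+\max_{t\le n}\sqrt t\,\tau_t$. Summation over dyadic blocks gives $\varpi_n\le CN_n/\sqrt n$, and so $\sqrt n\,\tau_n=o(N_n)$. If $N_n$ were unbounded, we would have $N_n=1+\sqrt n\,\tau_n$ for arbitrarily large $n$, a contradiction. Hence $N_n$ is bounded and $\sqrt n\,\tau_n\to0$, which is (a).

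\medskip
\emph{(a) implies (b).} Now $\omega_n=o(n^{-1/2})$. Call a sequence indexed by $n\le k<2n$ \emph{negligible} if its $\ell^2$ norm is $o(n^{-1/2})$. It suffices to show that every sequence of integers $n\to\infty$ has a subsequence along which $y_k-\MM_k$ is negligible.

Choose the subsequence so that each $\exp(i\widetilde V(r_ne^{i\theta_j}))$ converges. A sine polynomial can take arbitrary real values at $\theta_1,\dots,\theta_J$. So, after moving a cosine polynomial from $V$ to the model weight, we may assume that all these limits equal $1$. By symmetry, $\exp(i\widetilde V(r_n\zeta))\to1$ for every $\zeta\in Z$.

Since $V_+\in\VMO$, the same limit holds uniformly with $r_k$, $n\le k<2n$, in place of $r_n$. Thus $\MM_k-\MM_k^0$ is negligible. By \eqref{y0}, it remains to treat $y_k-y_k^0$.

For fixed $R$, the mean of $|\widetilde V-\widetilde V(r_n\zeta)|$ on the arc $|z-\zeta|<R/n$ tends to $0$. Since $|S-S_0|=|e^{i\widetilde V}-1|\le2$, it follows from \eqref{E0} that
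\begin{equation}\label{SS0}
\|(S-S_0)E_0\|=o(n^{-1/2}).
\end{equation}
Also $\|\chi(E-E_0)\|=o(n^{-1/2})$. By \eqref{ycoef} for both weights and Bessel's inequality, $2(y_k-y_k^0)$ differs by a negligible sequence from
\begin{multline*}
\langle\psi_{k+1}-\psi^0_{k+1},\chi E_0\rangle=\int z^{k+1}(S-S_0)\,\overline{\chi E_0}\\
+\int z^{k+1}(S-S_0)\,\overline{\chi E_0(G_k^0-1)}+\int z^{k+1}S\,\overline{E_0}\;\overline{\chi(G_k-G_k^0)} .
\end{multline*}
The first term is negligible by \eqref{SS0} and Parseval's identity. The second is $o(1/n)$ uniformly in $k$, by \eqref{SS0} and Lemma~\ref{lem:apriori}. For the third, \eqref{chiG} and Proposition~\ref{prop:proj} give
\[
\|\chi(G_k-G_k^0)-\ell_k\|\le C(|q_{k-1}|+|q_k|)+o(n^{-1/2}).
\]
The right side has $\ell^2$ norm $o(1)$, and $\|E_0\|=\OO(n^{-1/2})$, so this part is negligible. Finally, $\ell_k$ contributes Fourier coefficients of the single function $S\overline{E_0}$, with factors $\OO(\|E\|^2)=o(1)$. This is negligible too, and the proof is complete. \qed

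\section{Proof of Theorem \ref{thm2} and of the corollaries}\label{sec:pf2}

\subsection{Proof of Theorem \ref{thm2}}

Under \eqref{H}, $\eta_k\to0$ by \eqref{eta}. So Proposition~\ref{prop:flow} gives \eqref{main}.

The de la Vall\'ee Poussin means approximate in $L^1$ within a constant factor of the best approximation. By Jackson's theorem \cite[Chapter~7]{DL},
\begin{equation}\label{jackson}
|v_k|+|L_k|\le2\|V^{[k]}\|_1\le C\,\Omega(1/k).
\end{equation}
If $\Omega(u)=o(u)$, this gives \eqref{H} and $L_k=o(1/k)$, which proves (i).

If $\Omega(u)=\OO(u^{1+\sigma})$ with $0<\sigma<1$, then $v_t=\OO(t^{-1-\sigma})$. The $\Lambda_t$ are bounded, $\eta_k=\OO(k^{-\sigma})$ and $L_k=\OO(k^{-1-\sigma})$. If $h\in C^2$ is positive, then $\sum t|v_t|<\infty$ and $\Omega(u)=\OO(u^2)$, so $\eta_k=\OO(1/k)$ and $L_k=\OO(k^{-2})$. This proves (ii).

For (iii) take $V=\sum_{m\ge1}2^{-m(1+\sigma)}\cos2^m\theta$. Then $\Omega(u)=\OO(u^{1+\sigma})$ and $\eta_k=o(k^{-\sigma})$. Choose an integer $j$ for which $c=\int z^jS\sin\theta$ is not zero, and let $k=2^m+j$. By \eqref{Lk} and the Riemann--Lebesgue lemma,
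\[
|L_k|=\bigl(|c|/2+o(1)\bigr)k^{-1-\sigma},\qquad m\to\infty .
\]
By Proposition~\ref{prop:flow}, $|y_k-\MM_k|$ has the same asymptotics. \qed

\subsection{Proof of Corollary \ref{cor:iff}}

Sufficiency follows from \eqref{main}. Conversely, let $y_k=\MM_k+o(1/k)$. Then (b) holds, and hence (a). In other words, the Fourier coefficients of $V\sin\theta$ satisfy the estimate \eqref{H}.

Take a smooth cutoff function $\varphi$, equal to $1$ near $\theta=0$ and $\theta=\pi$, such that $\varphi V$ is Lipschitz. Then
\[
V=\varphi V+\frac{1-\varphi}{\sin\theta}\cdot V\sin\theta .
\]
The estimate \eqref{H} holds for Lipschitz functions and is preserved under multiplication by smooth functions. So it holds for $V$, and \eqref{main} gives $L_k=o(1/k)$. \qed

\subsection{Proof of Corollary \ref{cor:log}}

For each large $k$ we write the same weight $w$ in the form \eqref{weight} with new data,
\[
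\gamma_j^*=\gamma_j-\frac{\delta_j}{\log k},\qquad V^*=V+\sum_j\frac{\delta_j}{\log k}\log|\cos\theta-x_j| .
\]
The function $\phi$ does not change, and \eqref{magnus} becomes $\MM_k^*$. A star will mark the quantities built from $V^*$. Fix $0<b<\varkappa<\frac12$, and put
\[
\mathcal E(u)=\frac{\max\{ku,1/(ku)\}^b}{\log^2k}.
\]

Near $\theta_j$ let $\vartheta=\theta-\theta_j$ and $\ell=\log(1/|\vartheta|)$. There
\[
V^*=\delta_j\log(\ell+H_1(\vartheta))-\delta_j\ell/\log k+H_2(\vartheta),
\]
with $H_1$ and $H_2$ bounded in $C^2$ uniformly in $k$. Differentiating, we find for small $|\vartheta|$
\[
|\vartheta(V^*)'|+|\vartheta^2(V^*)''|\le C\Bigl(\Bigl|\frac1\ell-\frac1{\log k}\Bigr|+\frac1{\ell^2}\Bigr)\le C\mathcal E(|\vartheta|).
\]
The last inequality follows by treating $|\vartheta|\le k^{-1/2}$ and $|\vartheta|>k^{-1/2}$ separately. The values of $V^*$ at $\theta_j\pm\vartheta$ differ by $\OO(|\vartheta|)$, and $(V^*)''$ is bounded away from the points $\pm\theta_j$.

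Estimate the second difference by the second derivative for $|\vartheta|\ge2u$, and by the oscillation of $V^*$ for $|\vartheta|<2u$. For $0<u\le1$ this gives
\[
\Omega^*(u)\le Cu^2+Cu^2\int_u^\infty\frac{\mathcal E(t)}{t^2}\,dt+C\int_0^{3u}\mathcal E(t)\,dt\le Cu\,\mathcal E(u).
\]
By \eqref{jackson}, $L_k^*=\OO(1/(k\log^2k))$ and $\varepsilon^*(t)\le C\mathcal E(1/t)$.

It remains to check \eqref{K}. We have $|\varepsilon^*(t)-\varepsilon(t)|\le C/\log k$ for all $t$. Taking $t=k$ shows that $\varepsilon(k)\to0$. Hence $V^*$ satisfies \eqref{K} with one $K$ for all large $k$. Now \eqref{eta} gives $\eta_k^*=\OO(\log^{-2}k)$, and Proposition~\ref{prop:flow} yields the first formula. The second follows because $\Gamma(1+s)/\Gamma(s)=s$. \qed

\end{document}
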